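\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On Lipschitz Bounds at the Injectivity Threshold\\ for Real Phase Retrieval with Fusion Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconstruction of a vector from its projections onto a family of subspaces, when each projection is known only up to a sign. For $m$-dimensional subspaces of $\R^{km}$, injectivity requires $2k-1$ subspaces. For $m=1$ this is real phase retrieval, and Balan and Wang conjectured that at this threshold the lower Lipschitz constant is at most $C\beta^k$ for a universal $\beta<1$. We prove that the corresponding statement for subspaces is false. For every $\beta<1$ we construct explicit families of $2k-1$ subspaces, with $m$ independent of $k$, whose lower Lipschitz constant is at least $c\beta^k$. When $m$ may grow with $k$ the constant is at least $\exp(-C\sqrt k\log^{3/2}k)$, and there is a left inverse with a matching Lipschitz constant. In contrast, for random subspaces the constant is at most $4^{-k+o(k)}$, whatever their dimension. The construction also gives real MDS array codes of every rate with subexponential condition number. The case $m=1$ of the conjecture remains open.
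\end{abstract}

\section{Introduction}\label{sec1}

Let $H$ and $E$ be real Hilbert spaces of dimensions $km$ and $m$. Let $\mathcal F=\{T_1,\ldots,T_K\}$ be linear maps $T_i:H\to E$ with $T_iT_i^*=I$. Thus $T_ix$ lists the coordinates of the projection of $x$ onto an $m$-dimensional subspace of $H$. When these subspaces span $H$, the family is a \emph{fusion frame} \cite{CKL}. We call $m$ the \emph{block size}.

Write $\hat x=\{x,-x\}$, and let $\hat H$ and $\hat E$ be the sets of such pairs. The nonlinear analysis map is
\begin{equation}\label{eq:alpha}
\alpha:\hat H\to\hat E^K,\qquad \alpha(x)=\big(\widehat{T_1x},\ldots,\widehat{T_Kx}\big).
\end{equation}
Each block of coefficients is therefore observed up to its own unknown sign. For $m=1$ we have $T_ix=\ip{x}{f_i}$, and $\alpha$ records the magnitudes of the frame coefficients.

For $m=1$, injectivity of $\alpha$ requires $K\ge 2k-1$, and generic frames of that size are injective \cite{BCE}. An injective $\alpha$ is bi-Lipschitz \cite{BCMN,BW}. Balan and Zou \cite{BZ} showed that it has a left inverse, defined on all data, whose Lipschitz constant is at most $8.25/\sqrt{A_0}$. Here $\sqrt{A_0}$ is the lower Lipschitz constant of $\alpha$. The best possible sensitivity to noise is thus determined by $A_0$, and the question is how large $A_0$ can be.

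At the threshold $K=2k-1$, Balan and Wang \cite{BW} conjectured that no good design exists. For unit vectors their conjecture says that there are universal constants $C$ and $\beta<1$ with
\begin{equation}\label{eq:BW}
\sqrt{A_0}\le C\beta^k
\end{equation}
for every frame; see also \cite[Conjecture 20]{Open}. Recent work confirms (\ref{eq:BW}) for random frames. Shmalo \cite{Sh} found the exact base $1/4$ for Gaussian vectors, and refinements and extensions are in \cite{YWS,Ha,WHY}.

The threshold, the formula for $A_0$ and the extension theorem all carry over unchanged to every block size. So does the exponential decay for random frames. We prove that the universal bound (\ref{eq:BW}) does not. For every $\beta<1$ there is a fixed block size for which it fails, and with growing block size one can achieve
\[
\sqrt{A_0}\ge\exp\big(-C\sqrt k\,\log^{3/2}k\big).
\]
We do not settle the conjecture for $m=1$. Our result shows that a proof of it cannot rest only on properties shared by all block sizes.

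The underlying problem is to find $K$ subspaces such that \emph{every} $k$ of them form a well-conditioned direct sum decomposition of $H$. This is the extreme case of numerical robustness to erasures \cite{FM}. It is also the problem of numerically stable maximum distance separable (MDS) codes in distributed computation, where blocks are allowed. There Fahim and Cadambe \cite{FC} and Ramamoorthy and Tang \cite{RT} obtained condition numbers of the form $K^{O(K-k)}$, the latter by evaluating polynomials at matrices. For a fixed rate $k/K\in(0,1)$ we know of no earlier bound of the form $e^{o(K)}$, for any block size.

The idea is as follows. Polynomial interpolation is ill conditioned because Lagrange polynomials are products of about $k$ factors $z-a$, and the modulus of each factor varies by a constant ratio from node to node. We replace these factors by commuting matrices $Y_a(z)$ that are still linear in $z$ but satisfy $Y_a(z)^d=(z^d-a)I$. Their eigenvalues have modulus $|z^d-a|^{1/d}$, which is close to $1$ at the other nodes. Matrices of this kind are classical in the theory of generalized Clifford algebras and linear matrix factorizations \cite{HUB}. We control their eigenvectors by listing roots of unity in bit-reversed order, as in stable Newton interpolation \cite{Re}.

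Section \ref{sec2} sets up notation and treats the Lipschitz bounds of general and random fusion frames. Section \ref{sec3} states the main results. All proofs are in Section \ref{sec4}.

\section{Notations and Bi-Lipschitz Properties}\label{sec2}

On $\hat H$ and on $\hat E$ we use the natural metric
\[
D_2(x,y)=\min(\norm{x-y},\norm{x+y}).
\]
On $\hat E^K$ we use $\rho(c,c')=\big(\sum_iD_2(c_i,c_i')^2\big)^{1/2}$. The \emph{lower} and \emph{upper Lipschitz bounds} of $\alpha$ are
\[
A_0=\inf_{\hat x\ne\hat y}\frac{\rho(\alpha(x),\alpha(y))^2}{D_2(x,y)^2},\qquad
B_0=\sup_{\hat x\ne\hat y}\frac{\rho(\alpha(x),\alpha(y))^2}{D_2(x,y)^2}.
\]
The Lipschitz constants are their square roots. For $S\subset\{1,\ldots,K\}$ put
\[
T_Sx=(T_ix)_{i\in S},\qquad \sigma[S]=\min_{\norm x=1}\norm{T_Sx}.
\]
The letters $C$ and $c$ in estimates denote positive constants, which are absolute unless stated otherwise.

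\subsection{General Fusion Frames}

For $m=1$ the formulas below are due to \cite{BCE,BW}, and the same argument works for blocks.

\begin{proposition}\label{prop:basic}
Let $\mathcal F$ be as above. Then:
\begin{enumerate}
\item $A_0=\min_S\big(\sigma[S]^2+\sigma[S^c]^2\big)$ and $B_0=\norm{\sum_iT_i^*T_i}\in[1,K]$;
\item $\alpha$ is injective if and only if $A_0>0$, and this requires $K\ge2k-1$;
\item if $K=2k-1$, then $\sqrt{A_0}=\min_{|S|=k}\sigma[S]$ and $A_0\le B_0/k$.
\end{enumerate}
\end{proposition}

\subsection{Random Fusion Frames}

Large blocks do not by themselves improve stability at the threshold. The next theorem is a block version of the upper bound for Gaussian vectors in \cite{Sh}.

\begin{theorem}\label{thm:random}
Let $m\ge2$ and $K=2k-1$, and choose the $K$ subspaces independently and uniformly at random. With probability tending to $1$ as $k\to\infty$, uniformly in $m$,
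\[
\sqrt{A_0}\le k\binom{2k-2}{k-1}^{-1}=4^{-k+o(k)}.
\]
\end{theorem}

\section{Stable Fusion Frames and Extension of the Inverse Map}\label{sec3}

Our main result holds for any number of subspaces.

\begin{theorem}\label{thm:main}
Let $d=2^b$ with $b\ge2$, and let $m=2d^d$. For all integers $1\le k\le K$ there is an explicit fusion frame of $K$ subspaces of dimension $m$ in $\R^{km}$ such that
\begin{equation}\label{eq:main}
\sigma[S]\ \ge\ \frac1K\,2^{-13db^2-6Kb/d}\qquad\text{for every $S$ with }|S|=k.
\end{equation}
\end{theorem}

The term $13db^2$ does not depend on $K$, while the coefficient $6b/d$ of $K$ tends to zero as $d\to\infty$. This gives the following consequences at the injectivity threshold.

\begin{theorem}\label{thm:threshold}
Let $K=2k-1$.
\begin{enumerate}
\item For every $\beta<1$ there are a block size $m$ and a constant $c>0$, depending only on $\beta$, such that for every $k$ some fusion frame in $\R^{km}$ satisfies
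\[
\sqrt{A_0/B_0}\ge c\,\beta^k.
\]
\item For every $k\ge2$ there is a fusion frame with block size $m\le\exp(C\sqrt{k\log k})$ that satisfies
\[
\sqrt{A_0/B_0}\ge\exp\big(-C\sqrt k\,\log^{3/2}k\big).
\]
\item Whenever $A_0>0$, there is a map $\omega:\hat E^K\to\hat H$ with $\omega(\alpha(x))=\hat x$ for all $x$ and $\Lip(\omega)\le12/\sqrt{A_0}$. For the frames in part 2 this gives
\[
\Lip(\omega)\le\exp\big(C\sqrt k\,\log^{3/2}k\big).
\]
\end{enumerate}
\end{theorem}

Since $B_0\ge1$, part 1 shows that no constants $C$ and $\beta<1$ make (\ref{eq:BW}) true for all block sizes. It is enough to consider one block size for each $\beta$.

A real \emph{MDS array code} of length $K$ and dimension $k$ is a family of linear maps $T_1,\ldots,T_K:\R^{km}\to\R^m$ such that $T_S$ is invertible whenever $|S|=k$. Its \emph{condition number} is $\max_{|S|=k}\norm{T_S}\norm{T_S^{-1}}$.

\begin{corollary}\label{cor:codes}
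For all $1\le k\le K$ with $K\ge2$ there is a real MDS array code with condition number at most $\exp(C\sqrt K\log^{3/2}K)$. For every $\varepsilon>0$ there is one with condition number at most $C_\varepsilon(1+\varepsilon)^K$, whose block size depends only on $\varepsilon$.
\end{corollary}

Theorem \ref{thm:main} depends on a family of matrix polynomials, whose properties we record separately. Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

\begin{lemma}\label{lem:pencil}
Let $d=2^b\ge4$, $\eta=1/(2d)$, and $a_c=e(c/d)$ for $0\le c<d$. There are $d\times d$ complex matrix polynomials $Y_0(z),\ldots,Y_{d-1}(z)$ of degree one with the following properties. Fix $c$, fix $t\in\C$ with $|t|=\eta$, and let $z_0,\ldots,z_{d-1}$ be the solutions of $z^d=a_c+t^d$.
\begin{enumerate}
\item There are row vectors $\ell_0,\ldots,\ell_{d-1}$ with
\[
\ell_jY_c(z_j)=t\,\ell_j,
\]
such that the matrix with rows $\ell_j$ has all its singular values in $[2/3,4/3]$.
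\item Let $c'\ne c$, and let $p$ be a monic polynomial of degree $r\ge0$ whose roots have modulus $\eta$. Then $p(Y_{c'}(z_j))$ is invertible for every $j$, and
\[
\norm{p(Y_{c'}(z_j))^{\pm1}}\le2^{6b^2}d^{2r/d}.
\]
\end{enumerate}
\end{lemma}

\begin{remark}
The matrices $Y_c(z)$ are far from normal, which accounts for the factor $2^{6b^2}$. This factor is paid once for the whole polynomial $p$, whatever its degree. Each additional root costs only $d^{2/d}$, which tends to $1$.
\end{remark}

\begin{remark}
The signs in (\ref{eq:alpha}) belong to whole blocks. If each coordinate of $T_ix$ had its own sign, the relevant sets of rows would split blocks, and the interpolation formula in our proof would not apply. This is why the construction does not decide the case $m=1$. We also do not know whether the bound in Theorem \ref{thm:threshold}(2) can be made polynomial in $k$. Proposition \ref{prop:basic}(3) shows that the ratio $A_0/B_0$ must tend to zero.
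\end{remark}

\section{Proofs of results}\label{sec4}

\subsection{Proof of results in Section \ref{sec2}}

\noindent{\bf Proof of Proposition \ref{prop:basic}}

Put $u=x-y$ and $v=x+y$. Then $D_2(x,y)=\min(\norm u,\norm v)$ and
\begin{equation}\label{eq:split}
\rho(\alpha(x),\alpha(y))^2=\sum_i\min\big(\norm{T_iu}^2,\norm{T_iv}^2\big)
=\min_S\big(\norm{T_Su}^2+\norm{T_{S^c}v}^2\big).
\end{equation}
\begin{enumerate}
\item The right side of (\ref{eq:split}) is at least $D_2(x,y)^2\min_S(\sigma[S]^2+\sigma[S^c]^2)$. Equality holds if we take a minimizing $S$ and unit vectors $u,v$ that attain $\sigma[S]$ and $\sigma[S^c]$.

Choosing $S=\emptyset$ or $S^c=\emptyset$ in (\ref{eq:split}) gives $B_0\le\norm{\sum_iT_i^*T_i}$, and $y=0$ gives the reverse inequality. This norm lies in $[1,K]$ because each $T_i^*T_i$ is a nonzero orthogonal projection.

\item The infimum defining $A_0$ is attained, so $\alpha$ is injective exactly when $A_0>0$. Counting dimensions gives $\sigma[S]=0$ for $|S|<k$. If $K\le2k-2$, we can choose both $S$ and $S^c$ of size less than $k$.

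\item If $K=2k-1$, exactly one of $S$ and $S^c$ has at least $k$ elements. Since $\sigma[S]$ increases with $S$, the formula for $A_0$ follows. Next take a unit vector $x$ annihilated by $T_1,\ldots,T_{k-1}$. One of the other $k$ indices satisfies $\norm{T_ix}^2\le B_0/k$, and so $\sigma[\{1,\ldots,k-1,i\}]^2\le B_0/k$.
\end{enumerate}
Q.E.D.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:random}}

We may take $T_i=(G_iG_i^*)^{-1/2}G_i$, where the $G_i$ are independent $m\times km$ standard Gaussian matrices. Let $g$ be the first row of $G_1$. There are $M=\binom{2k-2}{k-1}$ sets $S$ with $|S|=k$ and $1\in S$. For each of them let $x_S$ be a unit vector orthogonal to the $km-1$ rows of the $G_i$, $i\in S$, other than $g$. We choose these vectors without looking at $g$.

By the Gaussian bound in \cite[Theorem II.13]{DS}, the least singular value of $G_1$ is less than $\sqrt{km}-\sqrt m-s$ with probability at most $e^{-s^2/2}$. It is therefore at least $1$ with probability $1-o(1)$, uniformly in $m$. On that event,
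\[
\sigma[S]\le\norm{T_1x_S}\le|\ip g{x_S}|.
\]
Put $\delta=k/M$, and let $Z$ count the sets $S$ with $|\ip g{x_S}|\le\delta$. It suffices to show that $\Pr(Z>0)\to1$.

We have $\E Z=Mp$, where $p\ge2\delta e^{-\delta^2/2}/\sqrt{2\pi}$. In particular $\E Z\to\infty$.

Let $S\ne S'$ and $r=|S\setminus S'|$. Condition on the rows common to $S$ and $S'$, except $g$. Their orthogonal complement has dimension $N=rm+1\ge3$, and $x_S$ and $x_{S'}$ span independent uniformly distributed lines in it. Let $\theta$ be the angle between these lines, and write $I_j=\int_0^{\pi/2}\sin^js\,ds$. Then
\[
\E\frac1{\sin\theta}=\frac{I_{N-3}}{I_{N-2}}\le\frac{I_{N-3}}{I_{N-1}}=\frac{N-1}{N-2}\le1+\frac1r.
\]
Given all rows except $g$, the pair $(\ip g{x_S},\ip g{x_{S'}})$ has density at most $1/(2\pi\sin\theta)$. Hence both $S$ and $S'$ are counted with probability at most $p^2e^{\delta^2}(1+1/r)$.

For a uniformly chosen pair $S,S'$, the variable $r$ is hypergeometric with mean $(k-1)/2$ and variance at most $k$. The average of $1/\max(r,1)$ therefore tends to zero. It follows that
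\[
\E Z^2\le\E Z+(1+o(1))(\E Z)^2,
\]
and $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\to1$. Q.E.D.

\subsection{Proof of results in Section \ref{sec3}}

We begin with the matrix polynomials.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:pencil}}

For $0\le j<d$ let $j^*$ be the integer obtained by reversing the $b$ binary digits of $j$, and set
\[
w_{c,j}=e(c/d^2)\,e(j^*/d).
\]
For fixed $c$ these are the $d$ solutions of $w^d=a_c$. Any two of them are at distance at least $2\sin(\pi/d)\ge4/d$.

As $j$ runs through a dyadic interval $J=\{h2^s,\ldots,(h+1)2^s-1\}$, the numbers $e(j^*/d)$ run through a coset of the group of $2^s$-th roots of unity. Therefore
\begin{equation}\label{eq:dyadic}
\prod_{j\in J}(z-w_{c,j})=z^{2^s}-\xi\qquad\text{for some $\xi$ with }\xi^{d/2^s}=a_c.
\end{equation}
Let $e_0,\ldots,e_{d-1}$ be the standard basis of $\C^d$, with indices taken modulo $d$. Define the weighted cyclic shift
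\begin{equation}\label{eq:Y}
Y_c(z)\,e_j=(z-w_{c,j})\,e_{j+1}.
\end{equation}
It has degree one in $z$, and $Y_c(z)^d=(z^d-a_c)I$.

\begin{enumerate}
\item Label the solutions as $z_j=w_{c,j}(1+t^d/a_c)^{1/d}$, using the principal root. Then $|z_j-w_{c,j}|\le\eta^d$, and so
\begin{equation}\label{eq:sep}
|z_j-w_{c,r}|\ge2/d=4\eta\qquad(r\ne j).
\end{equation}
Define $\ell_j$ by $\ell_je_{j+1}=1$ and
\[
\ell_je_{r+1}=\frac{t}{z_j-w_{c,r}}\,\ell_je_r\qquad(r=j+1,\ldots,j+d-1).
\]
By construction $\ell_jY_c(z_j)e_r=t\,\ell_je_r$ for $r\ne j$. The same holds for $r=j$, because $\prod_r(z_j-w_{c,r})=t^d$ gives
\[
t\,\ell_je_j=\frac{t^d}{\prod_{r\ne j}(z_j-w_{c,r})}=z_j-w_{c,j}=\ell_jY_c(z_j)e_j.
\]

By (\ref{eq:sep}), $|\ell_je_{j+1+s}|\le4^{-s}$ for $0\le s<d$. The matrix with rows $\ell_j$ is thus a permutation matrix plus weighted permutation matrices of norms at most $4^{-1},4^{-2},\ldots$. These norms add up to at most $1/3$, which proves the claim on the singular values.

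\item Fix $z=z_j$. Since $4/d\le|a_c-a_{c'}|\le2$, we have
\begin{equation}\label{eq:size}
3/d\le|z^d-a_{c'}|\le3,\qquad|z|^d\le2.
\end{equation}
Choose $y$ with $y^d=z^d-a_{c'}$, and put
\[
\pi_r=\prod_{s<r}(z-w_{c',s}),\qquad D=\operatorname{diag}\big(\pi_r\,y^{-r}\big)_{0\le r<d}.
\]
Let $P$ be the unitary shift $Pe_r=e_{r+1}$. Since $\pi_d=y^d$, definition (\ref{eq:Y}) gives
\begin{equation}\label{eq:similar}
Y_{c'}(z)=D\,(yP)\,D^{-1}.
\end{equation}

We first estimate $D$. For $r<d$, the set $\{0,\ldots,r-1\}$ is a disjoint union of at most $b$ dyadic intervals. By (\ref{eq:dyadic}), $\pi_r$ is a product of at most $b$ factors $z^{2^s}-\xi$ with $\xi^h=a_{c'}$, where $h=d/2^s$. Each factor has modulus at most $3$. By (\ref{eq:size}) it also satisfies
\[
\frac3d\le\big|(z^{2^s})^h-\xi^h\big|\le2h\,\big|z^{2^s}-\xi\big|\le2d\,\big|z^{2^s}-\xi\big|.
\]
Hence $d^{-2b}\le|\pi_r|\le d^{2b}$. We also have $d^{-1}\le|y|^r\le d$. All diagonal entries of $D$ therefore have modulus between $d^{-3b}$ and $d^{3b}$, and
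\begin{equation}\label{eq:D}
\norm D\norm{D^{-1}}\le d^{6b}=2^{6b^2}.
\end{equation}

Now let $|t'|=\eta$. The matrix $yP-t'I$ is normal, and its eigenvalues have modulus between $|y|-\eta$ and $|y|+\eta$. We have $d^{-1/d}\le|y|\le d^{1/d}$ and $d^{-1/d}\ge0.7$. Thus $\eta/|y|\le0.72/d$, and
\[
d^{-1/d}\le\exp(-1/d)\le1-\frac{\eta}{|y|}\le1+\frac{\eta}{|y|}\le\exp(1/d)\le d^{1/d}.
\]
It follows that $\norm{(yP-t'I)^{\pm1}}\le d^{2/d}$. By (\ref{eq:similar}), $p(Y_{c'}(z))=D\,p(yP)\,D^{-1}$. The required bound now follows from (\ref{eq:D}).
\end{enumerate}
Q.E.D.

\medskip
Next we prove the main theorem.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}}

We work over $\C$ and pass to real scalars at the end.

\smallskip
\emph{Step 1: commuting linear factors.} Let $V=(\C^d)^{\otimes d}$, with tensor factors numbered $0,\ldots,d-1$. Put
\[
q=\lceil K/d\rceil,\qquad t_l=\eta\,e(l/q)\quad(0\le l<q).
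\]
Label the $K$ blocks by distinct pairs $i=(c,l)$ with $0\le c<d$ and $0\le l<q$. For $i=(c,l)$ let $L_i(z)$ be the operator on $V$ that acts as $Y_c(z)-t_lI$ on factor $c$ and as the identity on the other factors.

For each $z$ the operators $L_i(z)$ commute. Indeed, two of them either act on different factors or are polynomials in the same matrix. For a set $J$ of labels define
\begin{equation}\label{eq:Q}
Q_J(z)=\prod_{i\in J}L_i(z)=\bigotimes_{c=0}^{d-1}p_{J,c}(Y_c(z)),\qquad
p_{J,c}(t)=\prod_{l:\,(c,l)\in J}(t-t_l).
\end{equation}
This is a matrix polynomial of degree at most $|J|$.

\smallskip
\emph{Step 2: the measurements.} Let $\mathcal H$ be the space of $V$-valued polynomials of degree less than $k$. Its dimension is $kd^d$.

For $i=(c,l)$ take the points $z_j$ and the row vectors $\ell_j$ of Lemma \ref{lem:pencil}, with $t=t_l$. Let $\tilde\ell_j:V\to(\C^d)^{\otimes(d-1)}$ apply $\ell_j$ to factor $c$. Define
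\[
U_i:\mathcal H\to\C^{d^d},\qquad U_if=\big(\tilde\ell_jf(z_j)\big)_{0\le j<d}.
\]
For constant polynomials $u\in V$, Lemma \ref{lem:pencil}(1) gives
\begin{equation}\label{eq:const}
\tfrac23\norm u\le\norm{U_iu}\le\tfrac43\norm u.
\end{equation}
In particular $U_i$ is surjective.

Let $|J|\le k-1$ and $u\in V$, so that $Q_Ju\in\mathcal H$. By (\ref{eq:Q}) and the eigenvector relation for $\ell_j$,
\begin{equation}\label{eq:action}
\tilde\ell_jQ_J(z_j)u=p_{J,c}(t_l)\Big(\bigotimes_{c'\ne c}p_{J,c'}(Y_{c'}(z_j))\Big)\tilde\ell_ju.
\end{equation}
If $i\in J$, then $p_{J,c}(t_l)=0$, and therefore
\begin{equation}\label{eq:vanish}
U_i(Q_Ju)=0\qquad(i\in J).
\end{equation}

Suppose instead that $i\notin J$. Every difference $t_l-t_{l'}$ has modulus at most $1$, and $\prod_{l'\ne l}|t_l-t_{l'}|=q\eta^{q-1}$. Hence
\[
\eta^q\le|p_{J,c}(t_l)|\le1.
\]
The degrees of the polynomials $p_{J,c'}$ add up to at most $K$. By Lemma \ref{lem:pencil}(2), the tensor product in (\ref{eq:action}) and its inverse both have norm at most
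\[
\Gamma=2^{6db^2}d^{2K/d}.
\]
We sum the squared norms in (\ref{eq:action}) over $j$ and use (\ref{eq:const}). This gives
\begin{equation}\label{eq:twosided}
\tfrac23\,\eta^q\,\Gamma^{-1}\norm u\le\norm{U_i(Q_Ju)}\le\tfrac43\,\Gamma\norm u\qquad(i\notin J).
\end{equation}

\smallskip
\emph{Step 3: Lagrange interpolation.} Fix $S$ with $|S|=k$, and consider the linear map
\begin{equation}\label{eq:lagrange}
V^S\to\mathcal H,\qquad(u_i)_{i\in S}\mapsto f=\sum_{i\in S}Q_{S\setminus\{i\}}u_i.
\end{equation}
By (\ref{eq:vanish}), $U_if=U_i(Q_{S\setminus\{i\}}u_i)$ for $i\in S$. The lower bound in (\ref{eq:twosided}) then gives
\[
\norm{u_i}\le\tfrac32\,\Gamma\eta^{-q}\norm{U_if}.
\]
So the map (\ref{eq:lagrange}) is injective. Both spaces have dimension $kd^d$, and hence every $f\in\mathcal H$ has this form.

For $i'\notin S$, the upper bound in (\ref{eq:twosided}) yields
\[
\norm{U_{i'}f}\le\tfrac43\,\Gamma\sum_{i\in S}\norm{u_i}\le\Lambda\sum_{i\in S}\norm{U_if},\qquad\Lambda=2\Gamma^2\eta^{-q}.
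\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:domination}
\sum_{i=1}^K\norm{U_if}^2\le\big(1+(K-k)k\Lambda^2\big)\sum_{i\in S}\norm{U_if}^2\le K^2\Lambda^2\sum_{i\in S}\norm{U_if}^2.
\end{equation}
Since $q\le K/d+1$ and $b+1\le3b/2$, we have
\begin{equation}\label{eq:Lambda}
\log_2\Lambda=1+12db^2+\frac{4Kb}d+q(b+1)\le13db^2+\frac{6Kb}d.
\end{equation}

\smallskip
\emph{Step 4: normalization.} By Step 3, the formula $\norm f^2=\sum_{i=1}^K\norm{U_if}^2$ defines a Hilbert norm on $\mathcal H$. In this norm each $U_i$ is a surjective contraction. Put
\[
T_i=(U_iU_i^*)^{-1/2}U_i.
\]
Then $T_iT_i^*=I$ and $\norm{T_if}\ge\norm{U_if}$. By (\ref{eq:domination}), $\norm{T_Sf}\ge\norm f/(K\Lambda)$ whenever $|S|=k$.

Finally, regard $\mathcal H$ and $\C^{d^d}$ as real Hilbert spaces, of dimensions $km$ and $m$. This changes no norms, so (\ref{eq:Lambda}) gives (\ref{eq:main}). Q.E.D.

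\medskip
\noindent{\bf Proof of Theorem \ref{thm:threshold}}

For $K=2k-1$, Proposition \ref{prop:basic} and Theorem \ref{thm:main} give
\begin{equation}\label{eq:ratio}
\sqrt{A_0/B_0}\ge(2k)^{-3/2}\,2^{-13db^2}\,\big(2^{-12b/d}\big)^k.
\end{equation}
\begin{enumerate}
\item Fix $d=2^b\ge4$ so large that $2^{-12b/d}>\beta$. The right side of (\ref{eq:ratio}) is then at least $c\beta^k$, where $c>0$ depends only on $\beta$.

\item Let $d$ be the least power of two that is at least $\max(4,\sqrt{k/\log k})$. Both $db^2$ and $kb/d$ are $O(\sqrt k\log^{3/2}k)$, and $\log m=O(\sqrt{k\log k})$.

\item We follow \cite{BZ} and use two results from that paper, valid on any finite-dimensional real Hilbert space. First, the map $\kappa(x)=xx^*/\norm x$, with $\kappa(0)=0$, satisfies
\[
D_2(x,y)\le\norm{\kappa(x)-\kappa(y)}_{Fr}\le\sqrt2\,D_2(x,y)
\]
\cite[Proposition 3.1]{BZ}. Second, there is a retraction $\pi$ from the symmetric operators onto the range of $\kappa$, with Lipschitz constant at most $3+2\sqrt2$ in the Frobenius norm \cite[Lemma 3.4]{BZ}.

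Let $\kappa^K:\hat E^K\to\Sym(E)^K$ apply $\kappa$ to each block. It is $\sqrt2$-Lipschitz and does not decrease distances. The map
\[
\kappa^K(\alpha(x))\mapsto\kappa(x)
\]
is therefore well defined and $\sqrt{2/A_0}$-Lipschitz. By Kirszbraun's theorem it extends, with the same constant, to a map $\Psi:\Sym(E)^K\to\Sym(H)$. Then $\omega=\kappa^{-1}\circ\pi\circ\Psi\circ\kappa^K$ is a left inverse of $\alpha$, and
\[
\Lip(\omega)\le\frac{2(3+2\sqrt2)}{\sqrt{A_0}}\le\frac{12}{\sqrt{A_0}}.
\]
The last assertion follows from part 2 and $B_0\ge1$.
\end{enumerate}
Q.E.D.

\medskip
\noindent{\bf Proof of Corollary \ref{cor:codes}}

The maps of Theorem \ref{thm:main} satisfy $\norm{T_S}\le\sqrt K$. Their condition number is thus at most
\[
K^{3/2}\,2^{13db^2+6Kb/d}.
\]
For the first claim take $d$ to be the least power of two that is at least $\max(4,\sqrt{K/\log K})$. For the second, fix $d$ with $2^{6b/d}<1+\varepsilon$. Q.E.D.

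\end{document}
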